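\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}[1]{\mathcal{F}(#1)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Free spaces over countable compact metric spaces]{A Short Proof of Dalet's Theorem on Free Spaces Over Countable Compact Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of A. Dalet states that, for a countable compact metric space $K$, the Lipschitz-free space over $K$ is isometric to $lip_0(K)^*$ and has the metric approximation property. We deduce both assertions from one elementary construction of finite-rank operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. For a function $f:M\to\R$ we write
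$$\norm{f}_L=\sup_{x\neq y}\frac{|f(x)-f(y)|}{d(x,y)}.$$
The Lipschitz functions with $f(0)=0$ form a Banach space $Lip_0(M)$ under this norm. Each $x\in M$ gives an evaluation functional $\delta_x\in Lip_0(M)^*$, and $\norm{\delta_x-\delta_y}=d(x,y)$. The Lipschitz-free space $\F{M}$ is the closed subspace of $Lip_0(M)^*$ generated by these functionals. We refer to \cite{GK} and \cite{W} for the general theory.

\medskip

A Banach space $X$ has the approximation property (AP) if its identity can be approximated, uniformly on compact sets, by bounded finite-rank operators. It has the bounded approximation property (BAP) if the norms of these operators can be kept below a fixed constant, and the metric approximation property (MAP) if this constant can be taken to be $1$.

\medskip

G. Godefroy and N. Ozawa \cite{GO} showed that the free space over a compact metric space $K$ may fail the AP, and asked whether this can happen when $K$ is countable. A. Dalet \cite{D} proved that it cannot: in that case $\F{K}$ is isometric to the dual of the little Lipschitz space $lip_0(K)$ and has the MAP. Compactness is essential, since the free space over a countable complete metric space may fail the BAP and need not be isomorphic to a dual (see \cite[Theorem 1.11]{S}).

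Dalet obtains the duality from a theorem of Petunin and Plichko \cite{PP}, after constructing separating functions by means of the Cantor--Bendixson derivation. N. Weaver \cite[Theorem 4.11]{W} later simplified the separation step considerably, and the duality is now known for all purely $1$-unrectifiable compact spaces \cite{AGPP}. For the MAP we know of no proof other than the original one. It is a transfinite induction which uses a decomposition due to N. Kalton \cite{K} to get the BAP, and then, at every step, the duality and a theorem of A. Grothendieck \cite{Gr} to return to the MAP.

\medskip

In this note we construct the approximating operators directly. An operator of norm at most $1+\eps$ suffices to make all Lipschitz functions constant near a given point, and up to a term of rank one it is a multiplication operator. We apply such operators at the points of $K$ one after another. By compactness the product of the multipliers is zero after finitely many steps, so the composition has finite rank. This is done in Section 2, where the duality is deduced, and the MAP follows in Section 3. No ordinals appear, and the proof uses nothing beyond the regularity of Lebesgue measure and the Hahn--Banach and Riesz representation theorems.

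Several ingredients are borrowed. Logarithmic cut-off functions were used in this setting by G. Godefroy and N. Kalton \cite[Proposition 5.1]{GK}, and the norm estimate in Lemma \ref{Lpoint} is the one given by R. Smith and F. Talimdjioski for their flattening operators \cite[Section 2]{ST}. Exploiting the fact that the distances to a point form a null set is a known way of producing little Lipschitz functions (compare \cite[Theorem 4.11]{W}). The operators of Lemma \ref{Lfinite} are near-extension operators in the sense of G. Godefroy \cite{G}, and the representation of functionals on $lip_0(K)$ by measures goes back to K. de Leeuw \cite{dL}. What we have not found in the literature is the composition argument of Lemma \ref{Lfinite}.

\section{Duality}

From now on $(K,d)$ is a countable compact metric space with base point $0$. A function $f\in Lip_0(K)$ belongs to $lip_0(K)$ if for every $\eps>0$ there is $\delta>0$ such that $|f(x)-f(y)|\leq \eps\, d(x,y)$ whenever $d(x,y)<\delta$.

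If $g:K\to\R$ is locally constant, then by compactness $g$ is bounded and there is $\delta>0$ such that $g(x)=g(y)$ whenever $d(x,y)<\delta$. Hence $g$ is Lipschitz and $g-g(0)\in lip_0(K)$.

\begin{theorem}[Dalet]\label{Tdual}
Let $K$ be a countable compact metric space. The restriction map $J:\F{K}\to lip_0(K)^*$, $J\gamma=\gamma_{|lip_0(K)}$, is a surjective linear isometry.
\end{theorem}

We need two lemmas. The first one flattens Lipschitz functions near a single point.

\begin{lemma}\label{Lpoint}
Let $a\in K$ and $\eps>0$. There is a locally constant function $\eta:K\to[0,1]$ with $\eta(a)=0$ such that, for every Lipschitz function $f:K\to\R$, the function
$$Tf=\eta f+f(a)(1-\eta)$$
satisfies $\norm{Tf}_L\leq(1+\eps)\norm{f}_L$ and $\norm{Tf-f}_\infty\leq\eps\norm{f}_L$.
\end{lemma}

\begin{proof}
The measure $\mu=dt/t$ gives infinite mass to $(0,\eps)$, and the set $D=\{d(a,x):x\in K\}$ is countable. By inner regularity there is a compact set $A\subset(0,\eps)\setminus D$ with $1/\eps\leq\mu(A)<\infty$. Put
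$$\eta(x)=\frac{\mu\big(A\cap[0,d(a,x)]\big)}{\mu(A)}.$$
Then $0\leq\eta\leq1$ and $\eta(a)=0$. Since $A$ is closed and misses $D$, the function $\eta$ is locally constant. Since $\eta(x)=1$ when $d(a,x)\geq\eps$, we have
$$|Tf(x)-f(x)|=(1-\eta(x))\,|f(x)-f(a)|\leq\eps\norm{f}_L,\qquad x\in K.$$

Now let $x,y\in K$, labelled so that $s=d(a,y)\leq d(a,x)=t$. Then
$$0\leq s\,\big(\eta(x)-\eta(y)\big)=\frac{1}{\mu(A)}\int_{A\cap(s,t]}\frac{s}{u}\,du\leq\eps(t-s)\leq\eps\,d(x,y).$$
As $|f(y)-f(a)|\leq s\norm{f}_L$, the identity
$$Tf(x)-Tf(y)=\eta(x)\big(f(x)-f(y)\big)+\big(\eta(x)-\eta(y)\big)\big(f(y)-f(a)\big)$$
gives $|Tf(x)-Tf(y)|\leq(1+\eps)\norm{f}_L\,d(x,y)$.
\end{proof}

The second lemma composes these operators. We set $C=2+\operatorname{diam}(K)$.

\begin{lemma}\label{Lfinite}
For every $\eps>0$ there are $x_1,\dots,x_N\in K$ and $g_1,\dots,g_N\in lip_0(K)$ such that, for every $f\in Lip_0(K)$, the function
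$$P_\eps f=\sum_{k=1}^N f(x_k)\,g_k$$
satisfies $\norm{P_\eps f}_L\leq\norm{f}_L$ and $\norm{P_\eps f-f}_\infty\leq C\eps\norm{f}_L$.
\end{lemma}

\begin{proof}
Write $K=\{x_1,x_2,\dots\}$, with repetitions if $K$ is finite. Let $\eta_n$ and $T_n$ be given by Lemma \ref{Lpoint} for the point $x_n$ and the number $2^{-n}\eps$. The set $\{\eta_n=0\}$ is open and contains $x_n$. By compactness finitely many of these sets cover $K$, so there is $N$ such that
\begin{equation}\label{Ezero}
\eta_1\eta_2\cdots\eta_N=0.
\end{equation}

For $f\in Lip_0(K)$ define $f_0=f$ and
$$f_n=T_nf_{n-1}=\eta_nf_{n-1}+f_{n-1}(x_n)(1-\eta_n).$$
We claim that
\begin{equation}\label{Eform}
f_n=\eta_1\cdots\eta_n\,f+\sum_{k=1}^n f(x_k)\,h_{n,k},
\end{equation}
where the functions $h_{n,k}$ are locally constant and do not depend on $f$. This is trivial for $n=0$. If it holds for $n-1$, then evaluating at $x_n$ shows that $f_{n-1}(x_n)$ is a fixed linear combination of $f(x_1),\dots,f(x_n)$, and substituting in the definition of $f_n$ gives the claim for $n$.

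By Lemma \ref{Lpoint} we have $\norm{f_n}_L\leq\prod_{k=1}^n(1+2^{-k}\eps)\norm{f}_L\leq e^\eps\norm{f}_L$ for all $n$, and therefore
$$\norm{f_N-f}_\infty\leq\sum_{n=1}^N2^{-n}\eps\norm{f_{n-1}}_L\leq\eps e^\eps\norm{f}_L.$$
Set $g_k=e^{-\eps}\big(h_{N,k}-h_{N,k}(0)\big)\in lip_0(K)$. By \eqref{Ezero} and \eqref{Eform},
$$P_\eps f=e^{-\eps}\big(f_N-f_N(0)\big).$$
Hence $\norm{P_\eps f}_L\leq\norm{f}_L$. Finally, since $f(0)=0$,
$$\norm{P_\eps f-f}_\infty\leq2e^{-\eps}\norm{f_N-f}_\infty+(1-e^{-\eps})\norm{f}_\infty\leq C\eps\norm{f}_L.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdual}]
Clearly $\norm{J}\leq1$. Let $\gamma$ be a finite linear combination of the $\delta_x$, and let $f$ be in the unit ball of $Lip_0(K)$. The functions $P_\eps f$ lie in the unit ball of $lip_0(K)$ and tend pointwise to $f$ as $\eps\to0$, so
$$|\gamma(f)|=\lim_{\eps\to0}|\gamma(P_\eps f)|\leq\norm{J\gamma}.$$
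Thus $\norm{J\gamma}=\norm{\gamma}$, and by density $J$ is an isometry.

To see that $J$ is onto, consider the countable locally compact space $\Omega=\{(x,y)\in K^2:x\neq y\}$, and for $f\in lip_0(K)$ put
$$\Phi f(x,y)=\frac{f(x)-f(y)}{d(x,y)},\qquad(x,y)\in\Omega.$$
The sets $\{(x,y):d(x,y)\geq\delta\}$ are compact, so the continuous function $\Phi f$ vanishes at infinity. Hence $\Phi$ is a linear isometry of $lip_0(K)$ into $C_0(\Omega)$. Let $\varphi\in lip_0(K)^*$. By the Hahn--Banach and Riesz theorems there is a finite signed Borel measure $\nu$ on $\Omega$ such that $\varphi(f)=\int\Phi f\,d\nu$ for all $f\in lip_0(K)$. As $\Omega$ is countable, $\nu$ is the sum of its point masses, and these are absolutely summable. The series
$$\gamma=\sum_{(x,y)\in\Omega}\nu\big(\{(x,y)\}\big)\,\frac{\delta_x-\delta_y}{d(x,y)}$$
therefore converges absolutely in $\F{K}$, and $J\gamma=\varphi$.
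\end{proof}

\section{Metric Approximation Property}

The second half of the result needs only Lemma \ref{Lfinite}, and not the duality.

\begin{theorem}[Dalet]\label{TMAP}
For every countable compact metric space $K$, the space $\F{K}$ has the metric approximation property.
\end{theorem}

\begin{proof}
Given $\eps>0$, take $x_k$, $g_k$ and $P_\eps$ from Lemma \ref{Lfinite} and define a finite-rank operator on $\F{K}$ by
$$R_\eps\gamma=\sum_{k=1}^N\gamma(g_k)\,\delta_{x_k}.$$
Then $(R_\eps\gamma)(f)=\gamma(P_\eps f)$ for all $f\in Lip_0(K)$. The two estimates of the lemma thus give
$$\norm{R_\eps}\leq1\qquad\text{and}\qquad\norm{R_\eps\delta_x-\delta_x}\leq C\eps\quad\text{for all }x\in K.$$
So, as $\eps\to0$, the contractions $R_\eps$ converge to the identity at every point of the dense subspace spanned by the $\delta_x$. Being uniformly bounded, they converge to the identity uniformly on every compact subset of $\F{K}$.
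\end{proof}

\end{document}
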